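\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\supp}{\mathop{\mathrm{supp}}\nolimits}
\newcommand{\dom}{\mathop{\mathrm{dom}}\nolimits}
\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\sii}{L^2}
\newcommand{\der}{\mathrm{d}}
\newcommand{\ess}{\sigma_\mathrm{ess}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\begin{document}

\title{\Large\textbf{A short proof of the existence of bound states\\
in soft quantum layers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of a theorem of Krej\v{c}i\v{r}\'{\i}k and
K\v{r}\'{\i}\v{z} on Schr\"odinger operators with a potential well,
or a delta interaction, built along an unbounded surface in~$\Real^3$.
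The lower bound on the essential spectrum is obtained by completing
a square on each normal segment.
If the surface has a rotationally symmetric end of positive total
Gauss curvature, infinitely many eigenvalues are produced by rescaling
a single product trial function.
The argument requires only a lower bound on the distance to the cut-locus,
and it removes the original hypothesis on the decay rate
of the parallel curvature.
\end{abstract}

%---------------------%
\section{Introduction}
%---------------------%

A quantum particle which is kept close to an unbounded surface
$\Sigma\subset\Real^3$ can be trapped merely because the surface is curved.
For \emph{hard-wall} confinement to the layer
$\Omega_a := \{x\in\Real^3 : \dist(x,\Sigma)<a\}$,
this was discovered by Duclos, Exner and Krej\v{c}i\v{r}\'{\i}k~\cite{DEK};
see also~\cite{CEK}.
Tunnelling becomes possible if the walls are replaced by an attractive
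interaction, which leads to the operator
$$
  H := -\Delta + V \qquad\mbox{in}\qquad \sii(\Real^3) \,.
$$
The layer is called \emph{leaky} if~$V$ is a delta interaction
on~$\Sigma$, and \emph{soft} if~$V$ is a bounded function
supported in the layer.
Bound states were found for strongly coupled leaky layers in~\cite{EK},
for leaky cones in~\cite{BEL,OP} and for soft cones in~\cite{EKP}.
Krej\v{c}i\v{r}\'{\i}k and K\v{r}\'{\i}\v{z}~\cite{KK} then treated
both models, at any coupling, for a class of surfaces which includes
the paraboloid of revolution.
The aim of this note is to prove their theorem in a simpler way.

We first recall the hypotheses.
Let~$\Sigma$ be a connected, complete, non-compact, orientable smooth surface
with unit normal~$n$. Its principal curvatures $k_1,k_2$ are the eigenvalues
of $-\der n$, and $K:=k_1k_2$. Put $\Phi(p,t):=p+t\,n(p)$.
The layer should not overlap itself, that is, for some $a>0$,
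\begin{equation}\label{Ass.layer}
  \fbox{$a\,\|k_1\|_\infty<1$, \ $a\,\|k_2\|_\infty<1$
  \quad and \quad $\Phi$ is injective on $\Sigma\times(-a,a)$.}
\end{equation}
The interaction has a fixed profile~$W$. In the soft case,
$W\in L^\infty(\Real)$ is real, $\supp W\subset[-a,a]$ and
\begin{equation}\label{Ass.profile}
  \fbox{$V(\Phi(p,t))=W(t)$ \ for $|t|<a$,
  \qquad $V=0$ \ outside $\Omega_a$.}
\end{equation}
In the leaky case, \eqref{Ass.profile} stands for
$V=\alpha\delta_\Sigma$ and $W=\alpha\delta_0$ with a constant $\alpha<0$.
The profile is attractive:
\begin{equation}\label{Ass.attractive}
  \fbox{$T:=-\partial_t^2+W$ in $\sii(\Real)$
  has a lowest eigenvalue $E_1<0$.}
\end{equation}
The \emph{cut-radii} of~$\Sigma$ are
$$
  c_\pm(p) := \sup\big\{\tau>0 : \ \dist(\Phi(p,\pm\tau),\Sigma)=\tau\big\}
  \,,
$$
and the \emph{cut-locus} $\Cut(\Sigma)$ consists of the points
$\Phi(p,\pm c_\pm(p))$ with $c_\pm(p)<\infty$.
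The surface is supposed to be \emph{asymptotically cut-locus planar}:
\begin{equation}\label{Ass.planar}
  \fbox{$c:=\min\{c_+,c_-\}$ diverges at infinity of~$\Sigma$.}
\end{equation}
The last hypothesis concerns a surface~$\Sigma'$ of revolution about
the third axis (see Section~\ref{Sec.symmetry}):
\begin{equation}\label{Ass.cut}
  \fbox{$\Cut(\Sigma')\setminus B_{R_0}(0)=\{(0,0,x^3):x^3\geq R_0\}$
  \ for some $R_0>0$.}
\end{equation}

\begin{Theorem}\label{Thm.main}
Assume \eqref{Ass.layer}--\eqref{Ass.planar}. Then
$$
  \inf\ess(H)\geq E_1 \,.
$$
Suppose in addition that, outside a compact set, $\Sigma$ agrees with
a surface of revolution~$\Sigma'$ which satisfies~\eqref{Ass.cut}
and whose Gauss curvature is integrable with a positive integral.
Then~$H$ has infinitely many discrete eigenvalues below~$E_1$,
counted with multiplicity, and $\inf\ess(H)=E_1$.
\end{Theorem}

This is \cite[Thm.~1]{KK}, except that the parallel curvature is there
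also required to decay like a power of the arc-length.

In~\cite{KK}, the first claim is proved by Neumann bracketing into four
regions and a convergence lemma for Neumann eigenvalues on long intervals.
We replace both by a one-dimensional inequality with an explicit constant
(Lemma~\ref{Lem.normal}).
Its proof is the classical completion of a square with a solution of
the Riccati equation, also known as the vector field method for
Hardy inequalities (see, e.g., \cite{BFT}).

For the second claim, the proof in~\cite{KK} uses a two-term trial function
extending up to the cut-locus. This requires the exact cut-radii,
the signs and ordering of the principal curvatures,
and estimates of boundary terms at each order of an expansion.
We follow instead the argument of Behrndt, Exner and
Lotoreichik~\cite[Sec.~3]{BEL} for the leaky circular cone,
which has a hard-wall predecessor in~\cite{ET}.
The reduction to a half-plane, the use of the sharp Hardy constant
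and the product form of our trial function are taken from there.
Two observations carry that argument over to the present generality.
First, the curvature of the meridian drops out of the transverse energy
exactly, whatever the profile; see~\eqref{moments}.
(The underlying integration by parts occurs, with boundary terms,
in~\cite{KK,EV}.)
Second, if lengths are measured in units of the distance to the axis,
every admissible end looks like a cone or a cylinder,
so no decay rate is needed.

Sections~\ref{Sec.parallel} and~\ref{Sec.symmetry} collect the preliminaries
on general and on rotationally symmetric layers, respectively.
The spectral results are established in Section~\ref{Sec.proof}.

%-----------------------------%
\section{Parallel coordinates}\label{Sec.parallel}
%-----------------------------%

Under~\eqref{Ass.layer}, the complete surface~$\Sigma$ is a closed subset
of~$\Real^3$.\footnote{Otherwise a bounded region would contain
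infinitely many disjoint pieces of the layer, built over geodesic discs
of a fixed radius. Since the curvatures are bounded,
the volumes of these pieces are bounded away from zero.}
Every point of~$\Real^3$ thus has a nearest point on~$\Sigma$
and lies on the normal through it.
Hence \eqref{Ass.layer} gives $\Omega_a=\Phi(\Sigma\times(-a,a))$
and $c\geq a$.

By definition, $c(p)$ is the supremum of the radii for which both open balls
tangent to~$\Sigma$ at~$p$ are disjoint from~$\Sigma$. It follows that
\begin{equation}\label{curvatures}
  |k_1|,\,|k_2| \leq 1/c \,,
\end{equation}
and that~$p$ is the only nearest point to $\Phi(p,t)$ whenever $|t|<c(p)$.
On the set $\{|t|<c(p)\}$, therefore, $\Phi$ is injective,
$V\circ\Phi=W$, and the volume element is $J\,\der\Sigma\,\der t$ with
$$
  J := (1-k_1t)(1-k_2t) \,.
$$

The operator~$H$ is associated with the closed form
$$
  h[u] := \int_{\Real^3}|\nabla u|^2+\int_{\Real^3}V|u|^2 \,,
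  \qquad \dom h := H^1(\Real^3) \,,
$$
whose last term means $\alpha\int_\Sigma|u|^2$ in the leaky case.
That term is infinitesimally bounded with respect to the first one,
by the Sobolev inequality on normal segments,
so $C_0^\infty(\Real^3)$ is a core of~$h$.

Let~$\xi$ be the positive ground state of~$T$, normalised in $\sii(\Real)$,
and let $\kappa:=\sqrt{-E_1}$.
On each of the half-lines $\pm t>a$, $\xi$ is a multiple of $e^{-\kappa|t|}$.
In particular, $w:=\xi'/\xi$ is bounded.
The equation $\xi''=(W-E_1)\xi$ will be used in the two forms
\begin{equation}\label{identities}
  w'+w^2=W-E_1
  \qquad\mbox{and}\qquad
  \xi'^2+(W-E_1)\,\xi^2=\tfrac12(\xi^2)'' \,.
\end{equation}
In the leaky case, $\kappa=-\alpha/2$, $\xi(t)=\sqrt{\kappa}\,e^{-\kappa|t|}$,
and~\eqref{identities} holds in the sense of measures.
With this reading, all the computations below cover both models.

%--------------------------------------%
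\section{Rotationally symmetric layers}\label{Sec.symmetry}
%--------------------------------------%

As in~\cite{KK}, a surface of revolution~$\Sigma'$ consists of the points
$$
  p(s,\vartheta):=\big(r(s)\cos\vartheta,\,r(s)\sin\vartheta,\,z(s)\big) \,,
  \qquad s\geq0 \,, \quad \vartheta\in[0,2\pi) \,,
$$
where $(r,z)$ is a smooth unit-speed curve with $r(0)=0$, $r'(0)=1$
and $r(s)>0$ for $s>0$.
We denote by~$k_1$ the meridian curvature and by $k_2=\pm z'/r$
the parallel curvature, the sign being fixed by the orientation.
If~$\Sigma$ contains the circle $p(s,\cdot)$, we write~$c(s)$ for
the infimum of~$c$ over this circle.
We need only the following three properties of the end.

\begin{Lemma}\label{Lem.end}
Under all the hypotheses of Theorem~\ref{Thm.main},
$\Sigma$ contains $p(s,\cdot)$ for all large~$s$ and, as $s\to\infty$,
\begin{equation}\label{end}
  r'(s)\to\beta\in[0,1) \,, \qquad
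  r(s)\to\infty \,, \qquad
  \frac{c(s)}{\log r(s)}\to\infty \,.
\end{equation}
\end{Lemma}
\begin{proof}
Since $Kr=-r''$, the total Gauss curvature of~$\Sigma'$ equals
$2\pi(1-\beta)$, where $\beta:=\lim_{s\to\infty}r'(s)$.
Thus $\beta<1$, while $\beta\geq0$ because~$r$ is positive.
Consequently $|z'|\to\sqrt{1-\beta^2}>0$, so the circles escape to infinity
and eventually lie in~$\Sigma$.
By~\eqref{curvatures} and~\eqref{Ass.planar}, $r\geq|z'|\,c\to\infty$.

Take a solid cylinder~$Z$ about the axis, of radius~$R_1$, which contains
$\Cut(\Sigma')$ and all the points where~$\Sigma$ and~$\Sigma'$ differ.
For large~$s$, the point $p(s,\vartheta)$ is at distance $d:=r(s)-R_1>0$
from~$Z$, so the cut-radii of~$\Sigma'$ at this point are at least~$d$.
The two open tangent balls of radius $d/2$ then meet neither~$\Sigma'$
nor~$Z$, and hence they do not meet~$\Sigma$.
Therefore $c(s)\geq(r(s)-R_1)/2$.
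\end{proof}

\begin{Remark}
If~\eqref{Ass.cut} is imposed on~$\Sigma$ instead of~$\Sigma'$,
the last step is immediate, for then $c\geq r-R_0$.
\end{Remark}

Let~$\rho$ denote the distance to the axis.
For a real Lipschitz function~$v$ with compact support in the half-plane
$\{(\rho,x^3):\rho>0\}$, the rotationally symmetric function
$u:=v/\sqrt{2\pi\rho}$ belongs to $H^1(\Real^3)$ and satisfies
$$
  2\pi\rho\,|\nabla u|^2
  = |\nabla v|^2-\frac{v^2}{4\rho^2}
  -\partial_\rho\Big(\frac{v^2}{2\rho}\Big) \,.
$$
The last term integrates to zero.
In the region $|t|<c(s)$, the pair $(s,t)$ provides coordinates on
the half-plane, with the metric $(1-k_1t)^2\,\der s^2+\der t^2$
and with $\rho=r\,(1-k_2t)>0$.
Hence, if $v=f(s)\,\eta(t)$ is supported in this region, then
$Q[u]:=h[u]-E_1\|u\|^2$ equals $Q_1+Q_2$, where
\begin{equation}\label{split}
\begin{aligned}
  Q_1 &:= \iint\left(\frac{f'^2}{1-k_1t}
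  -\frac{(1-k_1t)\,f^2}{4\rho^2}\right)\eta^2\,\der s\,\der t \,,
  \\
  Q_2 &:= \int f^2\left[\int\big(\eta'^2+(W-E_1)\,\eta^2\big)(1-k_1t)
  \,\der t\right]\der s \,.
\end{aligned}
\end{equation}

%-------------------%
\section{The proofs}\label{Sec.proof}
%-------------------%

We begin with the essential spectrum, for which it is enough to look
at one normal segment at a time.
Set $C:=\|tW\|_\infty+3\|w\|_\infty$, noting that $tW=0$ in the leaky case.

\begin{Lemma}\label{Lem.normal}
Let $b>0$, let $k_1,k_2\in[-1/b,1/b]$ and $J(t):=(1-k_1t)(1-k_2t)$.
For every $\psi\in C^1([-b,b])$,
$$
  \int_{-b}^b\big(|\psi'|^2+W|\psi|^2\big)\,J\,\der t
  \geq\Big(E_1-\frac{C}{b}\Big)\int_{-b}^b|\psi|^2\,J\,\der t \,.
$$
\end{Lemma}
\begin{proof}
Put $\chi(t):=1-|t|/b$. Since $\chi(\pm b)=0$, an integration by parts gives
$$
  0\leq\int_{-b}^b|\psi'-\chi w\psi|^2\,J\,\der t
  =\int_{-b}^b|\psi'|^2\,J\,\der t
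  +\int_{-b}^b\big[\chi\,(w'+\chi w^2)\,J+w\,(\chi J)'\big]\,|\psi|^2\,\der t
  \,.
$$
By~\eqref{identities}, $0\leq\chi\leq1$ and $E_1<0$,
$$
  \chi\,(w'+\chi w^2)\leq\chi\,(W-E_1)\leq W-E_1+\|tW\|_\infty/b \,.
$$
Moreover, $\chi\leq1-k_it$ for $i=1,2$, whence $\chi|J'|\leq2J/b$
and $|(\chi J)'|\leq3J/b$.
The square bracket is thus at most $(W-E_1+C/b)\,J$.
\end{proof}

\begin{Theorem}\label{Thm.ess}
If \eqref{Ass.layer}--\eqref{Ass.planar} hold, then $\inf\ess(H)\geq E_1$.
\end{Theorem}
\begin{proof}
Given $b>a$, choose a compact set $\Sigma_0\subset\Sigma$ outside which
$c\geq b$. Consider the disjoint sets
$$
  D_0:=\Phi\big(\Sigma_0\times(-a,a)\big) \,, \qquad
  D_1:=\Phi\big((\Sigma\setminus\Sigma_0)\times(-b,b)\big) \,,
$$
which together cover~$\Omega_a$.
For $u\in C_0^\infty(\Real^3)$, we discard the gradient outside
$D_0\cup D_1$ and keep only its normal component inside.
In view of~\eqref{curvatures}, Lemma~\ref{Lem.normal} applies
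to $\psi=u\circ\Phi(p,\cdot)$, with half-width~$a$ for $p\in\Sigma_0$
and~$b$ otherwise. Integrating over~$p$, we find
$$
  h[u]\geq\Big(E_1-\frac Ca\Big)\int_{D_0}|u|^2
  +\Big(E_1-\frac Cb\Big)\int_{D_1}|u|^2
  \geq\Big(E_1-\frac Cb\Big)\|u\|^2-\frac Ca\int_{D_0}|u|^2 \,.
$$
That is, $H+\frac Ca 1_{D_0}\geq E_1-\frac Cb$.
As~$D_0$ is bounded and $\dom H\subset H^1(\Real^3)$,
Rellich's theorem shows that~$1_{D_0}$ is relatively compact
with respect to~$H$.
Such a perturbation does not change the essential spectrum
(Weyl's theorem \cite[Sec.~XIII.4]{RS}),
so $\inf\ess(H)\geq E_1-C/b$. Now let $b\to\infty$.
\end{proof}

For the discrete spectrum, we integrate the second identity
in~\eqref{identities} against an affine function.
Two integrations by parts and the exponential decay of~$\xi$ yield
\begin{equation}\label{moments}
  \int_\Real\big(\xi'^2+(W-E_1)\,\xi^2\big)(1-kt)\,\der t=0
  \qquad\mbox{for every}\quad k\in\Real \,.
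\end{equation}

\begin{Theorem}\label{Thm.disc}
Assume \eqref{Ass.layer}--\eqref{Ass.planar} and let~$\Sigma$ contain
a rotationally symmetric end satisfying~\eqref{end}.
Then~$H$ has infinitely many discrete eigenvalues below~$E_1$,
and $\inf\ess(H)=E_1$.
\end{Theorem}
\begin{proof}
There exist $L>0$ and a real function $g\in C_0^\infty((0,L))$ such that
\begin{equation}\label{Hardy}
  I:=\int_0^L\left(g'(\sigma)^2-\frac{g(\sigma)^2}{4(1+\beta\sigma)^2}\right)
  \der\sigma<0 \,.
\end{equation}
Indeed, fix $\gamma\in(\beta,1)$ and take
$g(\sigma)=\sqrt{\sigma}\,\varphi(\log\sigma)$
with $\varphi\in C_0^\infty(\Real)$ supported so far to the right
that $1+\beta\sigma\leq\gamma\sigma$ on $\supp g$.
Then $I\leq\int\varphi'^2-\frac14(\gamma^{-2}-1)\int\varphi^2$,
which is negative if~$\varphi$ is sufficiently spread out.

For a large number~$s_0$, we set $R:=r(s_0)$, $b:=3\kappa^{-1}\log R$ and
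$$
  f(s):=\sqrt{R}\;g\Big(\frac{s-s_0}{R}\Big) \,, \qquad
  \eta(t):=\xi(t)\,\min\big\{1,(b-|t|)_+\big\} \,.
$$
All limits below refer to $s_0\to\infty$, so that $R\to\infty$.
They are uniform on the rectangle $s=s_0+R\sigma$, $0\leq\sigma\leq L$,
$|t|\leq b$, which contains the support of~$f\eta$.
Since $r'\to\beta$, the mean value theorem gives $r(s)/R\to1+\beta\sigma$.
The last condition in~\eqref{end} then implies $b/c(s)\to0$.
Hence~\eqref{split} applies to $u:=f\eta/\sqrt{2\pi\rho}$ and,
by~\eqref{curvatures},
\begin{equation}\label{limits}
  1-k_1t\to1 \,, \qquad
  \frac{\rho}{R}=\frac{r}{R}\,(1-k_2t)\to1+\beta\sigma \,.
\end{equation}

\noindent\fbox{$Q_1$} \
We have $f'^2\,\der s=g'^2\,\der\sigma$,
$f^2\,\der s=R^2g^2\,\der\sigma$ and $\int\eta^2\to1$.
Together with~\eqref{limits}, this gives $Q_1\to I$.

\medskip
\noindent\fbox{$Q_2$} \
By~\eqref{moments}, the square bracket in~\eqref{split} would vanish
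if~$\eta$ were replaced by~$\xi$.
The two functions differ only for $|t|>b-1$, where $W=0$
and $\xi,\xi',\eta,\eta'$ are all $O(e^{-\kappa|t|})$.
Since~$k_1$ is bounded, the bracket is
$$
  O\left(\int_{b-1}^\infty(1+t)\,e^{-2\kappa t}\,\der t\right)
  =O(e^{-\kappa b})=O(R^{-3})
$$
uniformly in~$s$. As $\int f^2=O(R^2)$, we get $Q_2\to0$.

\medskip
\noindent\fbox{$Q$} \
Thus $Q[u]\to I<0$.
The support of~$u$ is compact and lies in $\{\rho\geq R/2\}$,
so we can choose a sequence of values of~$s_0$ for which $Q[u]<0$
and the supports are pairwise disjoint.
The form~$Q$ is negative definite on the infinite-dimensional span
of these functions.
By the minimax principle \cite[Sec.~XIII.1]{RS} and Theorem~\ref{Thm.ess},
$H$ has infinitely many discrete eigenvalues below~$E_1$.
Since~$H$ is bounded from below, they accumulate at a point of
$\ess(H)\cap(-\infty,E_1]$, and by Theorem~\ref{Thm.ess}
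this point is~$E_1$.
\end{proof}

The first claim of Theorem~\ref{Thm.main} is Theorem~\ref{Thm.ess}.
The second follows from Theorem~\ref{Thm.disc} and Lemma~\ref{Lem.end}.

\end{document}
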